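# Existence of comb-like Turing states in Hopf oscillations: Onset, range and width outside the 2:1 resonance tongue

Claude

*Autonomous unpublished manuscript*

**Abstract.** Comb-like states are bands of stationary stripes that lie perpendicular to a front between antiphase oscillations. They have been found in the 2:1 forced complex Ginzburg–Landau equation by simulation and explained by formal amplitude equations. We prove that they exist as exact solutions of the full two-dimensional equation near the Hopf–Turing point. Their onset is $\gamma_0=\gamma_c-\alpha\mu/\rho$, strictly below the previously proposed boundary $\gamma_T$, and this onset is sharp. For an open set of coefficients, the existence interval contains all of $\gamma_T<\gamma<\gamma_N$ and extends past both ends. The width of the comb grows as a square root from onset, and for strong dispersion it is given by an elliptic integral. The proof combines a spatial center manifold, a Painlevé layer at the edge of the comb, and a fixed point argument.

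**Oscillating chemical media can hold a patch of stationary pattern where the oscillation amplitude vanishes. Under periodic forcing, such a patch is frequency locked although its surroundings are not. We construct planar states of this kind and find the weakest forcing at which they exist. The stripes only have to grow at the center of the front, where nothing competes with them. They therefore exist even at forcing strengths for which extended stripes are unstable.**

## I. Introduction

Stationary Turing cores surrounded by oscillations were observed in the CIMA reaction [1]. In one dimension they are organized by homoclinic snaking, computed by Tzou *et al.* [2] and established by Roberts and Sandstede [3] under hypotheses on the underlying fronts.

Monroy Castillero and Yochelis [4] identified a two-dimensional mechanism. To leading order, the amplitude of stripes perpendicular to a Hopf front does not diffuse across the front, so the stripes can remain pinned inside it. From formal amplitude equations and simulations, they concluded that combs occur for $\gamma_T<\gamma<\gamma_N$ and widen with $\gamma$. We know of no existence proof, even for the amplitude equations. The closest rigorous constructions concern the stripe-free hole of Nozaki and Bekki [5] and its persistence under small perturbations [6,7]. A comb is not a small perturbation of that hole, since its stripes are as large as the oscillations.

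Here we prove existence in the full equation, starting from the pinning idea of Ref. [4]. The rest of this section states the results. Section II gives an exact reduction, Sec. III constructs combs from a barrier condition, Sec. IV verifies that condition and treats the width and the onset, and Sec. V concludes.

### A. Forced oscillations near the Hopf–Turing point

We consider

$$A_t=(\mu+i\nu)A-(1+i\beta)|A|^2A+\gamma\bar A+(1+i\alpha)\nabla^2A,\tag{1}$$

with $\alpha,\nu>0$ and $0\le\kappa:=\beta/\alpha<5/9$. Put $\rho=\sqrt{1+\alpha^2}$. The Hopf–Turing point is $\mu=0$, $\gamma_c=\nu/\rho$, with $\omega_c=\nu\alpha/\rho$ and $k_c^2=\nu\alpha/\rho^2$ [8]. It lies outside the resonance tongue. We measure the forcing by $\lambda$, where

$$\gamma=\gamma_0+\frac{\alpha\mu}{\rho}\lambda,\qquad \gamma_0=\gamma_c-\frac{\alpha\mu}{\rho}.\tag{2}$$

The thresholds $\gamma_T,\gamma_H,\gamma_N$ of Refs. [4,8] then correspond to

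$$\lambda_T=\tfrac34(1-\kappa),\qquad\lambda_H=2-3\kappa,\qquad\lambda_N=\sqrt{\lambda_T\lambda_H}.$$

Region III of Ref. [4] is $\lambda_T<\lambda<\lambda_N$. Region IV, described there as supporting only unlocked oscillations, is $\lambda<\lambda_T$.

The stripe wavenumber $k$ is taken slightly above $k_c$. For fixed $\zeta>0$, set

$$k^2=k_c^2+\zeta\sqrt{\mu/d},\qquad d=\frac{\rho^2}{2k_c^2},\qquad\Lambda=\lambda-\zeta^2.$$

Let $\mathcal S$ be the class of fields that are $2\pi$-periodic in $\tau=\omega t$ and $\eta=ky$, even in $\eta$, and change sign under $(\tau,\eta)\mapsto(\tau+\pi,\eta+\pi)$. We also use

$$r=\rho-\alpha,\qquad e^{2i\theta}=\frac{\alpha+i}{\rho},\qquad X=\sqrt{\frac{\mu}{1+\rho^2}}\;x,\qquad h=\frac{\sqrt{d\mu}}{1+\rho^2}.$$

The letters $c,C$ denote positive constants independent of $\mu$.

### B. Localized locking below and across region III

**Theorem 1 (existence).** *Assume one of the following.*

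- *(a) $\beta=0$, $0<\alpha\le1/2$, and $\lambda_1=1.15$.*
- *(b) $3/10\le\kappa<5/9$, $\alpha\ge\alpha_0(\kappa)$, and $\lambda_1$ is a certain number larger than $\lambda_N$.*
- *(c) $0<\kappa<5/9$, $\lambda_1<\lambda_N$ is arbitrary, and $\alpha\ge\alpha_0(\kappa,\lambda_1)$.*

*Let $\zeta>0$ and $0<\Lambda\le\lambda_1$. For all sufficiently small $\mu>0$, Eq. (1) has a solution in $\mathcal S$, with $\omega=\omega_c+O(\mu)$, that has the following properties.*

1. *Uniformly in space and time,*
$$A=\sqrt\mu\left[\frac{Ue^{i\omega t}+ir\bar Ue^{-i\omega t}}{\sqrt{2\rho r}}+\frac{e^{i\theta}T\cos ky}{\sqrt{\lambda_T}}\right]+O(\mu).$$
*Here $U(X)$ is odd, $|U|$ increases strictly for $X>0$, and $T(X)$ is real and even, with*
$$T=\sqrt{(\Lambda-\lambda_H|U|^2)_+}+O(\mu^{1/12}).$$
2. *The striped core $\{\lambda_H|U|^2<\Lambda\}$ is a strip $|x|<\Gamma/2$, and $c\sqrt{\Lambda/\mu}\le\Gamma\le C\sqrt{\Lambda/\mu}$ with $c,C$ independent of $\Lambda$.*
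3. *As $x\to\pm\infty$, $A$ converges exponentially to $y$-independent wave trains whose group velocities point away from the core. The two sides are in antiphase: $A(-x,y,t)=A(x,y,t+\pi/\omega)$.*

Since $\zeta$ may be arbitrarily small, combs exist for every $0<\lambda\le\lambda_1$. Case (b) covers all of region III. Case (a) includes the coefficients $\alpha=1/2$, $\beta=0$ used in Ref. [4], for which $\lambda_T=0.75$ and $\lambda_N\approx1.225$. In every case the range includes combs in region IV.

**Theorem 2 (sharp onset).** *Let $\zeta>0$, $\Lambda<0$ and $C>0$, and let $\mu$ be sufficiently small. Consider a solution in $\mathcal S$ with $|\omega-\omega_c|\le C\mu$ whose size, in the domain norm of Sec. II, is at most $C\sqrt\mu$ for all $x$. This solution has no $\cos ky$ component.*

**Theorem 3 (width).** *Let $0<\kappa<5/9$ and $0<\Lambda<\lambda_N$. Put*

$$\chi=\frac{\lambda_H}{2\lambda_T},\qquad\hat P(s;m)=\tfrac12(1-s)^2-\chi(m-s)_+^2.$$

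*As $\mu\to0$ and then $\alpha\to\infty$, the combs of Theorem 1 satisfy*

$$\sqrt\mu\,\Gamma\to G(\Lambda):=\frac1{\sqrt\kappa}\int_0^m\frac{ds}{\sqrt{s\hat P(s;m)}},\qquad m=\frac{\Lambda}{\lambda_H}.$$

*The function $G$ is strictly increasing, and*

$$G\sim\sqrt{\frac{8\Lambda}{\kappa\lambda_H}}\quad(\Lambda\to0),\qquad G\sim\frac{|\ln(\lambda_N-\Lambda)|}{\sqrt{\kappa(\lambda_H/\lambda_N-1)}}\quad(\Lambda\to\lambda_N).$$

## II. Exact amplitude equations

### A. Spatial center manifold

Following Refs. [7,9], we regard (1) as an evolution equation in $x$ for $(A,A_x)$, with $A$ viewed as a real 2-vector. Fields in $\mathcal S$ contain only modes $e^{i(n\tau+j\eta)}$ with $n+j$ odd. Let $\mathcal H^p$ have squared norm $\sum(1+|n|+j^2)^p|A_{nj}|^2$. The phase space is $\mathcal H^3\times\mathcal H^2$, and the domain is $\mathcal H^4\times\mathcal H^3$. Since $\mathcal H^2$ is an algebra, the vector field is smooth from the domain to the phase space. It is also smooth in $(\mu,\gamma,\omega,k^2)$.

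We use the center manifold theorem in Hilbert spaces [10; 11, Ch. 2]. Its linear hypotheses are:

- the imaginary spectrum of the linearization $\mathcal L$ consists of finitely many eigenvalues of finite multiplicity, separated from the rest of the spectrum;
- $\|(i\xi-\mathcal L)^{-1}\|\le C/|\xi|$ for large real $\xi$.

It gives a parameter-dependent invariant manifold, of any prescribed finite smoothness, that contains all small bounded solutions. The reduced flow inherits the symmetries and the reversibility.

Put $Q=\xi^2+k_c^2j^2$. The diffusion matrix is normal with eigenvalues $1\pm i\alpha$. Hence the symbol of the $(n,j)$ block has an inverse of size $O((Q+|n|)^{-1})$ when $Q+|n|$ is large. This gives the resolvent bound. The resolvent is compact, so the spectral gap follows as well.

The number $i\xi$ is an eigenvalue exactly when

$$in\omega_c=-Q\pm\sqrt{\gamma_c^2-(\nu-\alpha Q)^2}.$$

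For $n\ne0$ this forces $Q=0$ and $n=\pm1$, and the root is simple in $Q$. For $n=0$ it reduces to $\rho^2(Q-k_c^2)^2=0$. Since $j$ is then odd, $j=\pm1$ and $\xi=0$. The center space therefore consists of one complex Jordan chain of length two and one real chain of length four.

The critical fields are

$$A=He^{i\tau}+ir\bar He^{-i\tau}+2e^{i\theta}\psi\cos\eta,\tag{3}$$

and the adjoint null vectors give the functionals

$$\Pi_HA=\frac{A_{10}-ir(\bar A)_{10}}{1-r^2},\qquad\Pi_TA=\frac{\operatorname{Re}(e^{i\theta}A_{01})}{\cos2\theta}.$$

Define $H=\Pi_HA$ and $\psi=\Pi_TA$ for general solutions. The quantities $(H,H',\psi,\psi',\psi'',\psi''')$ are coordinates on the center space, and hence on the manifold. The reduced flow is thus a pair of equations for $H''$ and $\psi''''$. It is equivariant under $H\mapsto e^{i\phi}H$, $\psi\mapsto-\psi$ and $x\mapsto-x$.

### B. Weakly nonlinear terms and remainders

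Write $\omega=\omega_c-(\gamma-\gamma_c)/\alpha+\mu\Omega$ with $\Omega$ bounded, and put $\delta=k^2-k_c^2$. The dispersion relation fixes the linear parts:

$$(1+i\rho)H''=\mu(-1+i\Omega)H+O(\mu^2)H,$$

$$d(\delta-\partial_x^2)^2\psi=\mu\lambda\psi+O(\mu)(\delta-\partial_x^2)\psi+O(\mu^2)\psi.$$

There are no quadratic terms. The cubic terms without derivatives are therefore the projections of $N=(1+i\beta)|A|^2A$ evaluated on (3), and they are added to the first right-hand side and subtracted from the second. Using $1+r^2=2\rho r$ and $1-r^2=2\alpha r$, we find

$$\Pi_HN=2\rho r(1+ib)|H|^2H+2(2+i\tilde b)\psi^2H,\qquad\Pi_TN=(2\rho r\lambda_H|H|^2+4\lambda_T\psi^2)\psi,$$

where $b=\kappa(2\rho^2+1)/(2\rho)$ and $\tilde b=2b-1/\rho$. Up to normalization, these are the coefficients of Refs. [4,8].

To order the remaining terms, count powers of $\mu^{1/4}$. Give weight 2 to $H$ and $\delta$, weight $2+j$ to $\psi^{(j)}$, and weight 4 to $H'$ and $\mu$. The retained terms have weight 6. A cubic monomial of weight 7 contains exactly one derivative, so reversibility excludes it. All other terms have weight at least 8.

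Set $H=\sqrt{\mu/(2\rho r)}\,U(X)$ and $\psi=\sqrt{\mu/(4\lambda_T)}\,T(X)$. The exact reduced system is

$$U''=(1-i\rho)\Big[-1+i\Omega+(1+ib)|U|^2+\frac{2+i\tilde b}{2\lambda_T}T^2\Big]U+\mathcal R_1,\tag{4}$$

$$-h^2T''''+2\zeta hT''+(\Lambda-\lambda_H|U|^2-T^2)T=\mathcal R_2.\tag{5}$$

The remainders depend on $U,U',\Omega$ and $\mathbf T=(T,h^{1/2}T',hT'',h^{3/2}T''')$. On bounded sets they are $O(h)$ in $C^1$. Since $\mathcal R_2$ is odd in $\mathbf T$, we also have $|\mathcal R_2|\le Ch|\mathbf T|$.

For $K$ in a bounded interval, the implicit function theorem gives wave trains $T=0$, $U=ae^{iaKX}$, with

$$a^{-2}=1+\frac{K^2}{1+\rho^2}+O(h),\qquad\Omega=-b-(\rho-b)\frac{a^2K^2}{1+\rho^2}+O(h).\tag{6}$$

The errors are $C^1$ in $K$. The same reduction among $\eta$-independent fields also produces wave trains. These lie on our manifold, so local uniqueness shows that the waves (6) do not depend on $y$. Their phase is $\omega t+\ell x$ with $\ell=aK\sqrt{\mu/(1+\rho^2)}$. Since $\rho>b$, the group velocity $-d\omega/d\ell$ is positive when $K\ge c$ and $h$ is small.

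## III. Comb-like localized states

### A. The edge of the comb

At $h=0$, Eq. (5) allows $T^2=(\Lambda-\lambda_H|U|^2)_+$. This is the local pinning of Ref. [4]. The limit is singular at the edge of the comb, where $T'$ is unbounded. We resolve the edge with the Hastings–McLeod solution [12] of

$$Y''+zY-Y^3=0,$$

as is done for trapped condensates [13] and parameter ramps [14].

We use the following facts [13, Proposition 2.1 and Lemma 2.2, rescaled]. The solution $Y$ is positive. As $z\to+\infty$ it has a termwise differentiable expansion $z^{1/2}(1+O(z^{-3}))$. As $z\to-\infty$ it decays faster than any power, together with its derivatives. Finally, $\inf(3Y^2-z)>0$.

For fixed $M>0$, define

$$\|f\|_0=\|f\cosh MX\|_{L^2(\mathbb R)},\qquad\|f\|_h=\sum_{j=0}^4h^{j/2}\|f^{(j)}\|_0.$$

Let $L=h^2\partial^4-2\zeta h\partial^2+V$, where $ch^{1/3}\le V_0\le V\le C$ and $V_0$ is a constant. For small $h$, $L$ is invertible and

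$$\|f\|_h\le CV_0^{-1}\|Lf\|_0.\tag{7}$$

Without the weight, this follows from $L\ge V_0$, the bound $\|h^2f''''\|\le\|Lf-Vf\|$, and interpolation. Conjugating by the weight changes $L$ by an operator of norm $O(h^{1/2})=o(V_0)$. The same proof works for the weight $1/\cosh X$.

**Lemma 1.** *Let $W$ be even and decreasing for $X>0$, with $W,W',W''$ bounded by $C$. Suppose that $W(X_*)=0$ for some $X_*\in[c,C]$, and that $|W|\ge c\min(||X|-X_*|,1)$. For small $h$ there is an even, compactly supported function $T_0$, depending continuously on $W\in C^1_{\rm loc}$, with the following properties.*

*If $\varphi$ is even and $\|\varphi\|_h\le h^{5/8}$, then $T=T_0+\varphi$ satisfies*

$$|\mathbf T|\le Ce^{-M|X|},\qquad|T^2-W_+|\le Ch^{1/3}e^{-M|X|},\qquad|T-\sqrt{W_+}|\le Ch^{1/6}.\tag{8}$$

*Define $L$ with $V=3T_0^2-W$, and put $F=-h^2T_0''''+2\zeta hT_0''+WT_0-T_0^3$. If $\mathcal R$ is even and $|\mathcal R|\le Ch|\mathbf T|$, then*

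$$\tilde\varphi=L^{-1}(F-3T_0\varphi^2-\varphi^3-\mathcal R)\tag{9}$$

*is even and $\|\tilde\varphi\|_h\le h^{5/8}$.*

*Proof.* Mollify $W$ with an even kernel of width $h^{1/2}$, and call the result $W_h$. Then $W_h-W=O(h)$, $W_h'''=O(h^{-1/2})$ and $W_h''''=O(h^{-1})$. Put

$$w_1=W'(X_*),\qquad\epsilon=(2\zeta hw_1^2)^{1/3},\qquad\mathcal Y(w)=\epsilon^{1/2}Y(w/\epsilon).$$

Then $2\zeta hw_1^2\mathcal Y''+w\mathcal Y-\mathcal Y^3=0$.

Let $T_0$ be $\mathcal Y(W_h)$ multiplied by a fixed even cutoff that equals one wherever $W\ge-c'$, for a small $c'>0$. The cutoff causes errors smaller than any power of $h$. The positivity of $3Y^2-z$ gives $V\ge ch^{1/3}$.

With $D=|W_h|+h^{1/3}$, we have $|\mathcal Y^{(j)}(W_h)|\le CD^{1/2-j}$ and $|W_h'^2-w_1^2|\le CD$. Apart from cutoff errors,

$$2\zeta hT_0''+W_hT_0-T_0^3=2\zeta h\big[(W_h'^2-w_1^2)\mathcal Y''+W_h''\mathcal Y'\big]=O(hD^{-1/2}),$$

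$$h^2T_0''''=O\big(h^2D^{-7/2}+h^{3/2}D^{-3/2}+hD^{-1/2}\big)=O(hD^{-1/2}).$$

Hence $\|F\|_0\le Ch|\ln h|^{1/2}$.

Sobolev's inequality on the scale $h^{1/2}$ gives

$$h^{j/2}|\varphi^{(j)}|\le Ch^{-1/4}\|\varphi\|_he^{-M|X|}\le Ch^{3/8}e^{-M|X|},\qquad j\le3.$$

Together with the bounds on $\mathcal Y^{(j)}$ and the boundedness of $Y^2-z_+$, this proves (8). It also shows that the last three terms in (9) have $\|\cdot\|_0$ norm $O(h)$. By (7),

$$\|\tilde\varphi\|_h\le Ch^{2/3}|\ln h|^{1/2}\le h^{5/8}.\qquad\square$$

### B. The Hopf front

Write $U=aRe^{i\Phi}$, with $a,\Omega$ given by (6), and use $s=R^2\in[0,1)$ as the independent variable. Define

$$v=R'/a,\qquad q=\Phi'/a,\qquad J=sq,\qquad\Theta=\frac{T^2}{\lambda_Ha^2}.$$

Subtracting the wave-train relation turns (4) into

$$\frac{dJ}{ds}=\frac{\sqrt s\,[g_1(1-s)-g_2\Theta]+\operatorname{Im}E}{2v},\tag{10}$$

$$-\frac{d(v^2)}{ds}=K^2-q^2+f_1(1-s)-f_2\Theta-\frac{\operatorname{Re}E}{\sqrt s}.\tag{11}$$

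The coefficients are

$$f_1=1+\rho b,\quad f_2=\chi(2f_1-1),\quad g_1=\rho-b,\quad g_2=\chi(2g_1+1/\rho).$$

The remainder $E$ equals $e^{-i\Phi}\mathcal R_1/a^3$ minus $R$ times the value of that expression on the wave train. Thus

$$|E|\le Ch\,(1-s+v+|q-K|+|\mathbf T|).\tag{12}$$

A comb requires $J(0)=0$, $J(1)=K$ and $v(1)=0$.

In the limit $h\to0$, we expect $\Theta=(m-s)_+$ with $m=\Lambda/(\lambda_Ha^2)$. This leads to the following map. Put

$$I=g_1(1-s)-g_2(m-s)_+,\qquad P_0=\tfrac12f_1(1-s)^2-\tfrac12f_2(m-s)_+^2.$$

Given $m$ and $v$, define

$$J(s)=\int_0^s\frac{\sqrt\sigma\,I}{2v}\,d\sigma,\quad K=J(1),\quad q=\frac Js,\quad P(s)=P_0+\int_s^1(K^2-q^2)\,d\sigma.\tag{13}$$

The limiting problem is $v^2=P$. Every Lipschitz function $J$ with $J(0)=0$ satisfies

$$|q|\le\|J'\|_\infty,\qquad|K-q|\le4\|J'\|_\infty(1-s).\tag{14}$$

**Condition B.** There are $m_1\in(\lambda_1/\lambda_H,1)$, $\varepsilon_0>0$, and barriers $v_-(s;m)\le v_+(s;m)$, with $v_\pm/(1-s)$ positive and Lipschitz on $[0,1]\times[0,m_1]$. For every $m\in[0,m_1]$ and every continuous $v$ between the barriers:

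- **(B1)** $K\ge\varepsilon_0$ and $v_-^2+\varepsilon_0(1-s)^2\le P\le v_+^2-\varepsilon_0(1-s)^2$.
- **(B2)** If $m=m_1$ and $v^2=P$, then $\lambda_Hm_1>\lambda_1[1+K^2/(1+\rho^2)]$.

### C. Coupling the front to the stripes

**Proposition 1.** *Condition B implies the conclusions of Theorem 1.*

*Proof.* **The set.** Put $m_0=\Lambda/(2\lambda_H)$ and fix a large $C_0$. Let $\mathcal K$ consist of all $(m,v,J,\varphi)$ such that:

- $m\in[m_0,m_1]$;
- $C_0^{-1}(1-s)\le v\le C_0(1-s)$, and $v$ is $C_0$-Lipschitz as a function of $\sqrt s$;
- $J(0)=0$, and $J$ is $C_0$-Lipschitz in $s$;
- $\varphi$ is even and $\|\varphi\|_h\le h^{5/8}$.

This set is convex and compact, with uniform convergence for $v,J$ and $C^3_{\rm loc}$ convergence for $\varphi$.

**The map.** Take an element of $\mathcal K$, and first truncate $v$ to $[v_-,v_+]$. Set $K=J(1)$ and $q=J/s$, and obtain $a,\Omega$ from (6). Solve $R'=av(R^2)$ with $R(0)=0$, and extend $R$ oddly. Choose $M$, depending only on $v_+$, so that $1-R^2\ge e^{-M|X|}$.

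The function $W=\lambda_Ha^2(m-R^2)$ satisfies the hypotheses of Lemma 1, uniformly on $\mathcal K$. Set $T=T_0+\varphi$. By phase equivariance, these data determine $E$ and $\mathcal R_2$ for $X>0$. Extend $\mathcal R_2$ evenly.

The image $(\tilde m,\tilde v,\tilde J,\tilde\varphi)$ is defined as follows.

- $\tilde m$ is $\Lambda/(\lambda_Ha^2)$ truncated to $[m_0,m_1]$.
- $\tilde J$ is the integral of (10) from $s=0$.
- $\tilde v^2$ is the integral of the right side of (11) over $(s,1)$, with $K,q$ replaced by $\tilde J(1),\tilde J/s$.
- $\tilde\varphi$ is given by (9), with $\mathcal R=\mathcal R_2$.

**Invariance.** Equations (8), (12) and (14), with our choice of $M$, give

$$|E|\le Ch(1-s),\qquad|\Theta-(m-s)_+|\le Ch^{1/3}(1-s).$$

Therefore $\tilde J$ differs from the integral in (13) by $O(h^{1/3})$ in Lipschitz norm. Applying (14) to the difference gives

$$|\tilde v^2-P|\le Ch^{1/3}(1-s)^2.$$

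By (B1), $\tilde v$ lies between the barriers for small $h$.

Equation (11) gives $|d\tilde v^2/d\sqrt s|\le C(1-s)$, so $\tilde v$ is Lipschitz in $\sqrt s$. For small $h$, the Lipschitz bounds on $\tilde v$ and $\tilde J$ depend only on the barriers and the coefficients. We may thus choose $C_0$ first and $h$ afterwards. Lemma 1 controls $\tilde\varphi$, and so $\mathcal K$ is mapped into itself.

**A fixed point.** The first three components of the map are continuous by dominated convergence. For the fourth, (9) gives a uniform $H^4$ bound, and every weak limit solves the limiting linear equation, whose solution is unique. The Schauder–Tychonoff theorem now gives a fixed point.

At this point the truncation of $v$ is inactive. The lower truncation of $m$ is inactive because $a^2\le1+O(h)$. Suppose that the upper one were active along a sequence $h\to0$. A subsequence would converge to a solution of $v^2=P$ with $m=m_1$ and $\lambda_Hm_1\le\Lambda[1+K^2/(1+\rho^2)]$. This contradicts (B2). Hence $W=\Lambda-\lambda_H|U|^2$.

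**The solution.** We have solved (4) and (5) for $X>0$, with $U(0)=T'(0)=T'''(0)=0$. Reversibility and $U\mapsto-U$ extend the solution to $\mathbb R$, with $U$ odd and $T$ even. It lifts to a solution of (1). The lift differs from (3) by $O(\mu)$, because $\psi''$ and $\delta\psi$ are $O(\mu)$. Together with (8), this proves property 1.

Since $v\ge c(1-s)$, the quantities $1-s$, $q-K$ and $\mathbf T$ decay exponentially. Also $K\ge\varepsilon_0/2$. This proves property 3.

The core is $\{s<m\}$, so

$$\Gamma=\frac1a\sqrt{\frac{1+\rho^2}{\mu}}\int_0^m\frac{ds}{\sqrt s\,v(s)}.\tag{15}$$

The barriers bound $v$ above and below on $[0,m_1]$, which gives property 2. $\square$

## IV. Existence range and width

### A. The case β = 0

We verify Condition B in case (a). Here $1\le\rho\le\sqrt5/2$ and

$$f_1=1,\qquad f_2=\tfrac43,\qquad g_1=\rho,\qquad g_2=\tfrac43(2\rho+1/\rho).$$

In particular, $3\le g_2-\rho\le3.06$ and $\rho/g_2\le15/56$. Take $m_1=3/5$. The function $I$ is negative for $s<s_0$ and positive for $s_0<s<1$, where $s_0=(g_2m-\rho)_+/(g_2-\rho)$. Choose

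$$v_-=0.575\,(1-\max(s,s_0)),\qquad v_+=0.86\,(1-s).$$

Since $g_2-4\le\frac32(\rho-1)$ and $(m-s)_+\le\frac35(1-s)$, we have

$$I\ge(1-s)-4(\tfrac35-s)_+.$$

Thus $s_0\le s_1:=7/15$, and $v\ge4.6/15$ wherever $I<0$. All decimal bounds below are rounded in the safe direction.

**Step 1: the negative part of $q$.** Integration in (13) gives

$$
\begin{aligned}
J&\ge-s^{3/2}(7-9s)/4.6&&\text{on }[0,s_1],\\
J&\ge-0.1941&&\text{on }[s_1,\tfrac35],\\
J&\ge-0.1941+\big(s^{3/2}-(\tfrac35)^{3/2}\big)/2.58&&\text{on }[\tfrac35,1].
\end{aligned}\tag{16}
$$

In particular, $K>0.01$. Put $q_-=\max(-q,0)$ and $Z(s)=\int_s^1q_-^2$. We claim that

$$Z(s)\le0.121(1-s)^2\qquad\text{for }s\ge s_0.\tag{17}$$

On $[\frac35,1]$, the bound on $-q$ from (16) is convex. It equals $0.3235$ at $s=\frac35$ and is negative at $s=1$. Hence $q_-\le0.81(1-s)$, so $Z\le0.0875(1-s)^2$ and $Z(\frac35)\le0.014$.

On $[s_1,\frac35]$, convexity gives

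$$Z\le0.014+0.1941^2\big(\tfrac1s-\tfrac53\big)\le0.032-0.135(s-s_1).$$

This lies below the tangent to $0.121(1-s)^2$ at $s_1$.

On $[s_0,s_1]$ we have $J\ge J(s_0)\ge-(6.12/4.6)s_0^{5/2}$, and so $q_-^2\le0.386s$. With $u=s_1-s$,

$$Z\le0.032+0.1802u-0.193u^2<0.0344+0.129u+0.121u^2\le0.121(1-s)^2.$$

The middle inequality holds because $0.0512^2<4(0.314)(0.0024)$. This proves (17).

**Step 2: $q\le K$.** The function $g=I/(1-s)$ is nondecreasing. If $J(s)>0$, then

$$J(s)\le\frac{g(s)s^{3/2}}{3(0.575)},\qquad K-J(s)\ge\frac{g(s)(1-s^{3/2})}{3(0.86)}.$$

Now $(1-s^{3/2})/[(1-s)\sqrt s]\ge3/2>0.86/0.575$. It follows that $(1-s)J\le s(K-J)$, which is $q\le K$. Consequently $K^2-q^2\ge-q_-^2$ everywhere.

**Step 3: the lower barrier.** For $s\ge s_0$ we have $(m-s)_+\le\frac{15}{56}(1-s)$, so $P_0\ge0.452(1-s)^2$. By (17), $P\ge0.331(1-s)^2$, and $0.331>0.575^2$.

For $s<s_0$, (16) gives

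$$-P'\ge\frac15+\frac s3-\frac{s(7-9s)^2}{21.16}>0.$$

Indeed, the maximum of $s(7-9s)^2-7s$ on $[0,s_1]$ is attained at the smaller root of $243s^2-252s+42$, and it is less than $4.02$. Thus $P(s)\ge P(s_0)\ge0.331(1-s_0)^2$.

**Step 4: the upper barrier.** Put $J_*=\rho/1.725$, so that $J_*^2<0.4201$. Then $J'\le\frac32J_*\sqrt s$, and hence $0<K\le s|q|+J_*(1-s^{3/2})$. The Cauchy–Schwarz inequality gives

$$K^2-q^2\le J_*^2\frac{(1-s^{3/2})^2}{1-s^2}=J_*^2(1-s)\Big[1+\frac1{p(p+2)}\Big]\le\tfrac98J_*^2(1-s),$$

where $p=\sqrt s+1/\sqrt s\ge2$. Therefore $P\le0.7364(1-s)^2$, and $0.7364<0.86^2$. This completes (B1).

**Step 5: (B2).** Let $m=\frac35$ and $v^2=P$. Then $s_0\ge0.45$. We split the integral for $K$ into three parts.

- On $[\frac35,1]$, Steps 1 and 2 give $v\ge0.642(1-s)$. The contribution is at most $0.278\rho$.
- On $[s_0,\frac35]$, $g$ is convex and rises from $0$ to $\rho$. The contribution is at most $0.075\rho\sqrt{0.6}/1.15<0.051\rho$.
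- On $[0,s_0]$, $v\le0.86$. The contribution is at most $-0.4(0.45)^{5/2}/0.86<-0.063$.

Thus

$$0<K<0.329\rho-0.063<0.147(1+\rho)<\sqrt{(1+\rho^2)/23}.$$

Since $\lambda_Hm_1=1.2=1.15\cdot24/23$, (B2) follows. This proves case (a).

### B. Strong dispersion and the whole of region III

Fix $0<\kappa<5/9$ and let $\rho\to\infty$. Then $\chi>1/2$, $f_1\sim\kappa\rho^2$ and $g_1\sim(1-\kappa)\rho$. The following identities are exact:

$$P_0=f_1\hat P+\tfrac12\chi(m-s)_+^2,\qquad I=-g_1\hat P'-\frac\chi\rho(m-s)_+.$$

Put $m_N=\lambda_N/\lambda_H=(2\chi)^{-1/2}$ and $n_\kappa=(1-\kappa)/\sqrt\kappa$.

**The limiting profile.** For $m\le m_N$, replace $v$ by $\sqrt{f_1\hat P}$ in (13) and let $\rho\to\infty$. With $p(s)=\sqrt{\hat P/s}$, integration by parts gives

$$\hat q(s)=-n_\kappa\Big[p(s)-\frac1{2s}\int_0^sp\Big],\qquad\hat K=\frac{n_\kappa}2\int_0^1p>0.$$

At $m=m_N$ we have $p^2=(1/m_N-1)-(\chi-\frac12)s$ for $s\le m_N$, and $p$ decreases on all of $[0,1]$. In that case,

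$$\hat q^2,\ \hat K^2\le\frac{Q_\kappa}4,\qquad Q_\kappa=\frac{(1-\kappa)^2}\kappa\big(\sqrt{2\chi}-1\big).$$

Both factors of $Q_\kappa$ decrease with $\kappa$, and $Q_{3/10}<0.74$. So $Q_\kappa<1$ in case (b).

**Barriers for case (b).** Let $\hat K_N$ denote $\hat K$ at $m=m_N$. Choose $c_*$ slightly larger than $\hat K_N^2$, and $\vartheta>0$ small, so that

$$\kappa c_*<\tfrac14,\qquad(1-\vartheta)\big(\tfrac14-\kappa c_*\big)+\hat K_N^2-\tfrac14Q_\kappa>0.\tag{18}$$

This is possible because $\frac14(1-Q_\kappa)+(1-\kappa)\hat K_N^2>0$. Set $m_1=m_N(1+c_*/\rho^2)$. Then

$$P_0(0;m_1)\to\tfrac14-\kappa c_*>0.$$

The function $P_0$ decreases with $m$, and $P_0(\cdot\,;m_1)$ is concave on $[0,m_1]$. Hence $P_0>0$ on $[0,1)$ and $P_0\ge c\rho^2s(1-s)^2$, for all $m\le m_1$.

If $v^2\ge\vartheta P_0$, it follows that $|J'|\le C$ uniformly in $\rho$. By (14), $|P-P_0|\le C_1(1-s)^2$ with $C_1$ independent of $\rho$. Choose

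$$v_+^2=P_0+(C_1+1)(1-s)^2,\qquad v_-^2=\max\{\vartheta P_0,\ P_0-(C_1+1)(1-s)^2\}.$$

Consider any sequence with $\rho\to\infty$, $m$ convergent and $v$ between these barriers. Then $v^2/f_1\to\hat P>0$ on $(0,1)$. Dominated convergence gives $K\to\hat K$ and $q\to\hat q$ in $L^2$. In particular, $K\ge c$ for large $\rho$.

To finish (B1), it remains to prove $P-\vartheta P_0\ge c(1-s)^2$ for large $\rho$. Suppose this fails along a sequence. Then $P_0/(1-s)^2$ stays bounded, which forces $s\to0$ and $m\to m_N$. By concavity, $P_0(s;m)\ge P_0(0;m_1)$ along the sequence. The lower limit of $P-\vartheta P_0$ is therefore at least the positive quantity in (18), a contradiction.

At $m=m_1$ we have $K^2<c_*$ for large $\rho$. Hence

$$\frac{\lambda_Hm_1}{1+K^2/(1+\rho^2)}>\lambda_N\frac{1+c_*/\rho^2}{1+c_*/(1+\rho^2)}=:\lambda_1>\lambda_N.$$

This is (B2), and case (b) is proved.

**Case (c).** Fix $m_1\in(\lambda_1/\lambda_H,m_N)$, and use the same barriers with $\vartheta=1/2$. Now $P_0\ge c\rho^2(1-s)^2$, while $K$ and $(P-P_0)/(1-s)^2$ stay bounded and $K\ge c$ as before. Both parts of Condition B hold for large $\rho$. This completes the proof of Theorem 1. $\square$

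### C. Width of the comb

Fix $\Lambda<\lambda_N$, and let $\mu\to0$ and then $\alpha\to\infty$. Since $K$ stays bounded, $a\to1$ and $m\to\Lambda/\lambda_H$. The barriers give $v^2/f_1\to\hat P$ uniformly on $[0,m]$. Also $(1+\rho^2)/f_1\to1/\kappa$. Equation (15) then yields $\sqrt\mu\,\Gamma\to G(\Lambda)$.

Substituting $s=m\sigma$ gives

$$G=\sqrt{\frac m\kappa}\int_0^1\frac{d\sigma}{\sqrt{\sigma\,[\frac12(1-m\sigma)^2-\chi m^2(1-\sigma)^2]}}.$$

This is strictly increasing in $m$, and it behaves as $\sqrt{8m/\kappa}$ for small $m$. For $s\le m$,

$$\hat P=\tfrac12(1-\Lambda^2/\lambda_N^2)+(2\chi m-1)s-(\chi-\tfrac12)s^2.$$

As $\Lambda\to\lambda_N$, the coefficient of $s$ tends to $\lambda_H/\lambda_N-1$. The contribution near $s=0$ gives the stated logarithm, which proves Theorem 3. $\square$

### D. Absence of combs below onset

A solution as in Theorem 2 lies on the center manifold. In the supremum norm, the reduced equations give

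$$\|H''\|\le C\mu^{3/2},\qquad\|\psi''''\|\le C(\sqrt\mu\,\|\psi''\|+\mu^{3/2}).$$

Since $H,\psi=O(\sqrt\mu)$, the Landau–Kolmogorov inequalities show that $U$, $U'$ and $\mathbf T$ are bounded independently of $\mu$.

Equation (5) now reads $LT=-\mathcal R_2$, with $V=-\Lambda+\lambda_H|U|^2+T^2\ge|\Lambda|$. Apply (7) with the weight $1/\cosh X$. It gives $\|T\|_h\le Ch\|T\|_h$, so $T\equiv0$ for small $h$. The solution is then invariant under $\eta\mapsto\eta+\pi$, and it has no $\cos ky$ component. This proves Theorem 2. $\square$

## V. Conclusions

The comb-like states of Ref. [4] exist as exact solutions of the forced equation, and they act as sources of antiphase wave trains. Their lower boundary is $\gamma_0$. The threshold $\gamma_T$ governs the stability of extended stripes, and the combs continue below it over a further interval of length $\alpha\mu\lambda_T/\rho$. Under hypothesis (b), they exist throughout region III and beyond $\gamma_N$. For nearly critical stripes, their width scales as $\sqrt{\gamma-\gamma_0}/\mu$. In the limit of strong dispersion, it diverges logarithmically at $\gamma_N$.

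These results hold for small $\mu$, with no explicit bound on $\mu$, and for stripe wavenumbers slightly above $k_c$. For $\beta=0$, our barriers stop at $\lambda_1=1.15$, short of $\lambda_N\approx1.225$. We have not addressed temporal stability or spiral cores. In particular, it remains open whether the combs in region IV attract nearby solutions.
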